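# A short proof of the regularity criterion for optimal transportation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loeper's theorem states that optimal maps between smooth positive densities are always continuous, and even smooth, exactly when the cost satisfies the weak Ma–Trudinger–Wang condition. It also identifies this condition with a convexity property of contact sets. We give a short self-contained proof. Continuity follows from a comparison of the volumes of two sublevel sets of the duality gap, with no differential equation and no localization argument. Smoothness up to the boundary, which the original proof quotes from Trudinger and Wang, is proved here too, using a single Pogorelov test function and an explicit starting point for the continuity method.

## 1 Introduction

Let $\mu_0,\mu_1$ be probability measures on bounded domains $\Omega,\Omega'\subset\mathbb R^n$, and let $c$ be a cost function. Monge's problem is to minimize $\int c(x,Tx)\,d\mu_0$ among maps with $T_\#\mu_0=\mu_1$. The minimizer derives from a $c$-convex potential $\phi$ through $\nabla\phi(x)=-\nabla_xc(x,Tx)$. Ma, Trudinger and Wang [MTW] found a fourth-order condition on $c$ that gives regularity of $\phi$. Its weak form, called **Aw**, gives smoothness up to the boundary [TW]. Loeper [L] showed that **Aw** is necessary even for continuity of $T$, and gave its geometric meaning.

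The geometric part of this theorem now has short proofs [KM, Vi, LT]. The sufficiency of **Aw** is the long part. It rests on the whole of [TW] or, for continuity alone, on extensions of Caffarelli's localization theory [C] to general costs [FKM, Ve, GK]. We use none of these results. The proof is shorter for two reasons.

*Continuity.* Let $D(x,y)\ge0$ be the duality gap. Mass balance bounds the volumes of $\{D(x,\cdot)\le h\}$ and $\{D(\cdot,y)\le h\}$ by $Ch^{n/2}$. If $x$ has two images, then for a suitable image $y$ the product of these volumes is much larger than $h^n$. This contradiction replaces the Alexandrov estimate, the localization theorem and the separate analysis of the boundary.

*Smoothness.* A barrier symmetric in $x$ and $y$ gives obliqueness in one step. One test function then bounds the Hessian in the interior and on the boundary together. An explicit formula provides a first solution on the given domains, so only the density has to be deformed.

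Section 2 gathers definitions and credits, and Section 3 states the results. Sections 4 and 5 prove the criterion. Section 6 deduces Loeper's Hölder estimate from the first lemma of Section 4.

## 2 Preliminaries

### 2.1 Notation and assumptions

Put $X=\bar\Omega$, $Y=\bar\Omega'$, $b=-c$, and
$$P_x(y)=\nabla_xb(x,y),\qquad Q_y(x)=\nabla_yb(x,y),\qquad E=D^2_{xy}b=(b_{ia}),\qquad E^{-1}=(b^{ai}).$$
The indices $i,j,k$ refer to $x$, and $a$ refers to $y$. We write $|S|$ for volume, and $\kappa,C$ for small and large positive constants. The assumptions are those of [L]:

- **A0** $c\in C^4(X\times Y)$.
- **A1** Each $P_x$ is injective.
- **A2** $\det E\ne0$ on $X\times Y$.

The domains are smooth and uniformly strictly $c$- and $c^*$-convex with respect to each other. This means that $P_x$ and $Q_y$ map $Y$ and $X$ diffeomorphically onto uniformly convex sets. These maps are then uniformly bi-Lipschitz. Strict convexity is used only in Section 5.

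A *$c$-segment* with respect to $x$ is a curve $y_t$, $0\le t\le1$, with $P_x(y_t)$ affine in $t$. A *$c^*$-segment* is defined in the same way with $Q_y$.

### 2.2 Kantorovitch duality and c-convex potentials

A finite supremum $\phi$ of functions $b(\cdot,y)+\text{const}$, $y\in Y$, is called *$c$-convex*. Such functions are uniformly Lipschitz and locally semi-convex. Set
$$\phi^c(y)=\max_X\,\{b(\cdot,y)-\phi\},\qquad D(x,y)=\phi(x)+\phi^c(y)-b(x,y)\ge0 .$$
Each of the functions $D(x,\cdot)$ and $D(\cdot,y)$ vanishes somewhere. We often use the identity
$$D(x,y)-D(z,y)=b(z,y)-b(x,y)+\text{a constant independent of }y.\tag{1}$$

The *contact set* is $G_\phi(x)=\{y\in Y:D(x,y)=0\}$. For $x\in\Omega$, the set $\partial^c\phi(x)=P_x(G_\phi(x))$ lies in the ordinary subdifferential $\partial\phi(x)$.

By Kantorovitch duality [Vi, Theorem 5.10], for any $\mu_0,\mu_1$ there is a $c$-convex $\phi$ such that $\{D=0\}$ carries a measure with marginals $\mu_0,\mu_1$. If $\mu_0$ has a density, this says that $G_{\phi\,\#}\mu_0=\mu_1$. For compact $B\subset Y$ it implies the *mass balance*
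$$\mu_1(B)\le\mu_0\{z:D(z,y)=0\text{ for some }y\in B\},\tag{2}$$
and the symmetric inequality holds too.

### 2.3 Cost-sectional curvature and conditions Aw, As

For $p=P_x(y)$ put
$$A(x,p)=D^2_{xx}b(x,y),\qquad \Gamma^k_{ij}=\partial_{p_k}A_{ij}=b_{ija}b^{ak},\qquad \mathfrak S(\xi,\nu)=\partial^2_{p_kp_l}A_{ij}\,\xi_i\xi_j\nu_k\nu_l .$$
Condition **Aw** requires $\mathfrak S(\xi,\nu)\ge0$ whenever $\xi\perp\nu$. Condition **As** requires $\mathfrak S(\xi,\nu)\ge C_0|\xi|^2|\nu|^2$ for these vectors, with $C_0>0$.

Both conditions are symmetric in $x$ and $y$. Indeed, let $x_s$ be a $c^*$-segment with respect to $y$ leaving $x$ with velocity $\xi$, and let $P_x(y_t)=p+t\nu$. At $s=0$,
$$\partial_s^2b(x_s,y_t)=A(x,p+t\nu)(\xi,\xi)+(p+t\nu)\cdot\ddot x_0 .$$
So $\mathfrak S(\xi,\nu)=\partial_s^2\partial_t^2b(x_s,y_t)$ and $\xi\cdot\nu=\partial_s\partial_tb(x_s,y_t)$ at $s=t=0$, and both expressions are symmetric.

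Projecting $\nu$ on $\xi^\perp$ gives, for all $\xi,\nu$,
$$\mathfrak S(\xi,\nu)\ge C_0|\xi|^2|\nu|^2-C|\xi||\nu||\xi\cdot\nu|,\tag{3}$$
with $C_0=0$ under **Aw**. By Taylor's formula, for $p$ and $p+\nu$ in $P_x(Y)$,
$$\big[A(x,p+\nu)-A(x,p)-D_pA(x,p)\nu\big](\xi,\xi)\ge\tfrac12C_0|\xi|^2|\nu|^2-C|\xi||\xi\cdot\nu|.\tag{4}$$

### 2.4 Previous results

Besides duality, Section 4 uses only John's lemma: a convex body $S\subset\mathbb R^n$ contains an ellipsoid of volume at least $n^{-n}|S|$. Section 5 uses linear Schauder theory [GT, Chapter 6] and the boundary form of the Evans–Krylov theorem:

**Theorem 2.1** ([LiT, Theorem 1.1]). *Let $u\in C^\infty(X)$ solve $F(x,\nabla u,D^2u)=0$ in $\Omega$ and $G(x,\nabla u)=0$ on $\partial\Omega$. Suppose that $F,G$ are smooth, $F$ is uniformly elliptic and concave in $D^2u$, and $G$ is uniformly oblique. Then, for some $\alpha>0$, the norm $\|u\|_{C^{2,\alpha}(X)}$ is bounded in terms of $\|u\|_{C^2(X)}$ and the data.*

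As usual, the structure conditions matter only near the compact range of the arguments; see [TW, §4] and [BW, §2].

Several ideas below come from earlier work.

- Lemma 4.1 is the computation of Kim and McCann [KM]; see also [Vi, Chapter 12]. Lemma 4.2 is a form of the quantitative quasiconvexity of Guillen and Kitagawa [GK], and Lemma 4.3 is a version of their sharp growth estimate.
- Lemma 4.4 takes the place of the $c$-cone estimates of [FKM, GK]. Convex sections of the gap are also used, in a different argument on closed manifolds, in [O].
- Section 4.3 follows the scheme of [L].
- Section 5 keeps the plan of Urbas [U] and [TW], and the interior computation of [TW]. It adapts the obliqueness argument and the boundary quadratic form of Brendle and Warren [BW]. It also uses the exponential barrier of Jiang and Trudinger [JT1], and the symmetric view of the graph of $T$ from [KMW]. Deformation of the domains is avoided by a different construction in [JT2].

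## 3 Results

**Theorem 3.1** (Loeper [L, Theorems 3.1 and 3.2]). *Under the assumptions of Section 2.1, the following are equivalent.*

1. *The cost satisfies **Aw**.*
2. *For all probability measures $\mu_0,\mu_1$ with smooth positive densities on $X,Y$, there is a $c$-convex $\phi\in C^1(\Omega)$ with $G_{\phi\,\#}\mu_0=\mu_1$.*
3. *The same holds with $\phi\in C^\infty(X)$. (In this assertion $c$ is $C^\infty$.)*
4. *$\partial^c\phi(x)=\partial\phi(x)$ for all $c$-convex $\phi$ and all $x\in\Omega$.*
5. *$G_\phi(x)$ is $c$-convex with respect to $x$, for all such $\phi$ and $x$.*
6. *The $C^1$ $c$-convex functions are dense among $c$-convex functions for local uniform convergence.*
7. *If $y_t$ is a $c$-segment with respect to $x_0\in\Omega$ and $f_t=b(\cdot,y_t)-b(x_0,y_t)$, then $f_t\le\max\{f_0,f_1\}$ in $\Omega$.*

*In assertion 5, "$c$-convex" may be replaced by "connected".*

*Remark.* Smoothness of $c$ is implicit in assertion 3 of [L]. It cannot be omitted, since adding a function of $x$ to $c$ subtracts it from $\phi$. All the other equivalences are proved for $c\in C^4$.

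**Theorem 3.2** (Loeper [L]). *Assume also **As**. Let $\omega'\subset\Omega'$ be open and $c$-convex with respect to $\Omega$, and let $\mu_1\ge m\,\mathrm{dVol}$ on $\omega'$, with $m>0$. Let $\phi$ be $c$-convex, with $G_{\phi\,\#}\mu_0=\mu_1$ and with every $G_\phi(x)$ meeting $\bar\omega'$. Suppose that*
$$\mu_0(B_\varepsilon(x))\le\Theta(\varepsilon)\,\varepsilon^{n-1}\qquad(x\in\Omega,\ \varepsilon>0),$$
*where $\Theta$ is nondecreasing and $\Theta(0^+)=0$. Then $\phi\in C^1(X)$, with a modulus of continuity for $\nabla\phi$ controlled by $\Theta$. If $\Theta(\varepsilon)=C\varepsilon^\alpha$ with $0<\alpha\le1$, then $\nabla\phi$ is Hölder continuous on $X$ with exponent $\alpha/(4n-2+\alpha)$.*

The condition on $G_\phi$ says that $\phi$ is a potential for the target $\omega'$. Without it, $\phi$ could be altered where $\mu_0$ vanishes. The Riemannian results of [L] are not considered here.

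## 4 Proof of Theorem 3.1: continuity and contact sets

We prove $1\Rightarrow2\Rightarrow6\Rightarrow4\Rightarrow5\Rightarrow7\Rightarrow1$. Since $3\Rightarrow2$ is trivial, only $1\Rightarrow3$ will remain for Section 5.

### 4.1 Geometric interpretation of condition Aw

Assume **Aw**. By symmetry, each statement below also holds with $x$ and $y$ exchanged.

**Lemma 4.1.** *Let $y_t$ be a $c$-segment with respect to $x$, let $z\in X$, and put $f(t)=b(z,y_t)-b(x,y_t)$. Then, for a uniform constant $\Lambda$,*
$$f''\ge-\Lambda|f'|+\kappa C_0|y_1-y_0|^2|z-x|^2 .$$

*Proof.* We prove the symmetric statement. Let $x_t$ be a $c^*$-segment with respect to $y$, and let $f(t)=b(x_t,y')-b(x_t,y)$. Put $p=P_{x_t}(y)$ and $\nu=P_{x_t}(y')-p$. Then
$$f'=\nu\cdot\dot x,\qquad f''=[A(x_t,p+\nu)-A(x_t,p)](\dot x,\dot x)+\nu\cdot\ddot x .$$
Differentiating $Q_y(x_t)$ twice gives $\ddot x^k=-\Gamma^k_{ij}\dot x^i\dot x^j$. So $f''$ is the left side of (4) with $\xi=\dot x$. $\square$

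**Lemma 4.2.** *Let $K=e^\Lambda$. Let $U(t)$ be either the function $f(t)$ of Lemma 4.1, or $D(x,y_t)$ for a $c$-convex $\phi$. Then*
$$\frac{U(t)-U(0)}t\le K\left(\frac{U(1)-U(t)}{1-t}\right)_+\qquad(0<t<1).\tag{5}$$

*Proof.* The function $e^{\Lambda t}f'$ is nondecreasing wherever it is positive. Hence $f'(s)\le Kf'(s')_+$ for $s\le s'$, and the mean value theorem gives (5) for $f$.

For $U=D(x,y_\cdot)$, choose $z$ with $D(z,y_t)=0$. By (1), $f+\text{const}$ touches $U$ from below at $t$, so (5) passes from $f$ to $U$. $\square$

In particular $U(t)\le\max\{U(0),U(1)\}$. Therefore the *sections*
$$S_h(x)=\{y:D(x,y)\le h\},\qquad S^*_h(y)=\{x:D(x,y)\le h\}$$
are convex in the coordinates $P_x$ and $Q_y$ respectively.

When $x$ is fixed, we identify $y$ with $p=P_x(y)$ and write $g_z(p)=b(z,y)-b(x,y)$. Its gradient in $p$ is
$$V_y(z):=\nabla g_z(p)=E(x,y)^{-T}\big(Q_y(z)-Q_y(x)\big)=z-x+O(|z-x|^2).\tag{6}$$
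Thus $V_y$ is an affine function of $Q_y$, and is uniformly bi-Lipschitz. Letting $t\to0$ and $t\to1$ in (5) gives
$$\nabla g_z(p_0)\cdot(p_1-p_0)\le K\big(g_z(p_1)-g_z(p_0)\big)_+,\tag{7}$$
$$g_z(p_1)-g_z(p_0)\le K\big(\nabla g_z(p_1)\cdot(p_1-p_0)\big)_+.\tag{8}$$

### 4.2 Condition Aw implies continuity

Let $\phi$ be a Kantorovitch potential for $\mu_0,\mu_1$. We need only that both densities are bounded away from $0$ and $\infty$.

**Lemma 4.3.** *For all $x\in X$, $y\in Y$ and $h>0$, both $|S_h(x)|$ and $|S_h^*(y)|$ are at most $Ch^{n/2}$.*

*Proof.* By symmetry it suffices to treat $S=S_h(x)$, which we view in the coordinate $p$. Let $\mathcal E\subset S$ be a John ellipsoid with center $p_0$, and let $\mathcal E'$ be the concentric ellipsoid of half the size.

Suppose that $p'\in\mathcal E'$ and $D(z,p')=0$. By (1), $g_z\le g_z(p')+h$ on $S$. Inequality (5) at the midpoint of $[p_0,2p'-p_0]\subset S$ gives $g_z(p')\le g_z(p_0)+Kh$. So $g_z\le g_z(p_0)+(K+1)h$ on $S$, and (7) yields
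$$\nabla g_z(p_0)\cdot(p-p_0)\le K(K+1)h\qquad(p\in\mathcal E).$$
Thus $\nabla g_z(p_0)$ lies in an ellipsoid of volume $Ch^n/|\mathcal E|$, independent of $z$ and $p'$. By (6), all such points $z$ lie in a set of volume at most $Ch^n/|\mathcal E|$. The mass balance (2) gives $|\mathcal E'|\le Ch^n/|\mathcal E|$, which is the claim. $\square$

The next lemma says that $S^*$ contains, up to a quadratic error, the polar set of $S$.

**Lemma 4.4.** *Let $x\in\Omega$, $y_*\in G_\phi(x)$ and $p_*=P_x(y_*)$. There is $\delta>0$, independent of $h$, with the following property. If $|v|\le\delta$ and $v\cdot(p-p_*)<h$ on $S_h(x)$, then $S^*_{Kh}(y_*)$ contains a point $z=x+v+O(|v|^2)$.*

*Proof.* Let $\bar p=P_x(\bar y)$ minimize $D(x,p)-v\cdot p$ over $S_h(x)$. Comparison with $p_*$ gives $D(x,\bar p)\le v\cdot(\bar p-p_*)<h$. Hence $\bar p$ is a local minimizer relative to all of $P_x(Y)$. It may lie on the boundary.

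Since $x$ is interior, for small $\delta$ there is $z\in\Omega$ with $V_{\bar y}(z)=v$, and $z=x+v+O(|v|^2)$ by (6). As $\nabla g_z(\bar p)=v$, identity (1) shows that
$$D(z,y)\ge D(z,\bar y)-C|y-\bar y|^2\qquad\text{for }y\in Y\text{ near }\bar y.$$
Apply (5) to $D(z,\cdot)$ on the $c$-segment with respect to $z$ that runs from a point of $G_\phi(z)$ to $\bar y$. As $t\to1$ the right side tends to $0$, so $D(z,\bar y)=0$. Now (1) and (8) give
$$D(z,y_*)=g_z(\bar p)-g_z(p_*)-D(x,\bar y)\le K\big(v\cdot(\bar p-p_*)\big)_+\le Kh.\qquad\square$$

**Proof of $1\Rightarrow2$.** Suppose that $G_\phi(x)$ has more than one point, for some $x\in\Omega$. Work in the coordinate $p$. Let $p_*,p_1$ realize the diameter $a_1>0$ of $G_\phi(x)$, and translate so that $p_*=0$. With $e_1=p_1/a_1$, we have $e_1\cdot p\ge0$ on $G_\phi(x)$.

Let $S=S_h(x)$, with $h$ small. For $i=2,\dots,n$, choose $p_i\in S$ farthest from the span of $p_1,\dots,p_{i-1}$, and call this distance $a_i$. Let $(e_i)$ be the Gram–Schmidt basis of $(p_i)$. Then $|e_i\cdot p|\le a_i$ on $S$ for $i\ge2$. Since $S$ contains the simplex with vertices $0,p_1,\dots,p_n$, Lemma 4.3 gives
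$$a_1\cdots a_n\le n!\,|S|\le Ch^{n/2}.\tag{9}$$
Also $a_i\ge\kappa h$. Indeed, $D(x,\cdot)$ is Lipschitz, so $S$ contains the image of the convex body $P_x(Y)$ under a homothety of center $p_*$ and ratio $\kappa h$.

Fix a small $\eta\in(0,1)$ and an arbitrary $M>0$, and set
$$v_1=-Mh\,e_1,\qquad v_i=\frac{\eta h}{a_i}\,e_i\quad(i\ge2).$$
For $i\ge2$ we have $|v_i|\le\eta/\kappa$ and $v_i\cdot p<h$ on $S$. The compact sets $S_h(x)$ decrease to $G_\phi(x)$, so $v_1\cdot p<h$ on $S$ once $h$ is small. Lemma 4.4 therefore applies to every $v_i$.

By (6), the convex set $V_{y_*}(S^*_{Kh}(y_*))$ contains $0$ and $n$ points $v_i+O(|v_i|^2)$. The $v_i$ are orthogonal and small, so these points span a simplex of volume at least $\prod|v_i|/(2\,n!)$. Using (9),
$$|S^*_{Kh}(y_*)|\ge\kappa\,\frac{M\eta^{n-1}h^n}{a_2\cdots a_n}\ge\kappa\,a_1\eta^{n-1}M\,h^{n/2},$$
with $\kappa$ independent of $M$ and $h$. For large $M$ this contradicts Lemma 4.3.

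So $G_\phi$ is single valued on $\Omega$. It is continuous because its graph is closed. The Lipschitz function $\phi$ satisfies $\nabla\phi(x)=P_x(G_\phi(x))$ almost everywhere, so $\phi\in C^1(\Omega)$. $\square$

### 4.3 Condition Aw is necessary

**$2\Rightarrow6$.** Let $\phi$ be $c$-convex and $\mu_0$ the normalized Lebesgue measure on $\Omega$. Put $T=G_\phi$, defined almost everywhere, and $\mu_1=T_\#\mu_0$. Take smooth positive $\mu_1^k\rightharpoonup\mu_1$. Let $\phi_k$ be the corresponding $C^1$ potentials, with maps $T_k$ and gaps $D_k$.

After adding constants and passing to a subsequence, $\phi_k$ and $\phi_k^c$ converge uniformly to some $\tilde\phi$ and $\tilde\psi$. Since $D(x,Tx)=D_k(x,T_kx)=0$,
$$\int\big[D_k(x,Tx)+D(x,T_kx)\big]\,d\mu_0=\int(\phi_k^c-\phi^c)\,d(\mu_1-\mu_1^k)\longrightarrow0 .$$
So the nonnegative function $\tilde\phi+\tilde\psi-b$ vanishes at $(x,Tx)$ for almost every $x$. Then $\nabla\tilde\phi=P_x(Tx)=\nabla\phi$ almost everywhere, and $\tilde\phi-\phi$ is constant.

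**$6\Rightarrow4$.** Let $p\in\partial\phi(x_0)$, and let $\phi_k\to\phi$ be $C^1$ and $c$-convex. By semi-convexity, for large $C$ the function $\phi(x)-p\cdot x+C|x-x_0|^2$ has a strict minimum at $x_0$ on a small closed ball. Replace $\phi$ by $\phi_k$. The minimizers $x_k$ then tend to $x_0$, so $\nabla\phi_k(x_k)\to p$. Any limit point $y$ of $G_{\phi_k}(x_k)$ satisfies $P_{x_0}(y)=p$ and $y\in G_\phi(x_0)$.

**$4\Rightarrow5$.** The set $\partial\phi(x)$ is convex.

**$5\Rightarrow7$.** Take $\phi=\max\{f_0,f_1\}$. The set $G_\phi(x_0)$ contains $y_0$ and $y_1$. It lies in their $c$-segment, because $\partial\phi(x_0)=[P_{x_0}(y_0),P_{x_0}(y_1)]$. If it is $c$-convex, or merely connected, it contains every $y_t$. This means $f_t\le\phi$.

**$7\Rightarrow1$.** Let $p\in P_{x_0}(\Omega')$ and $\xi\perp\nu$, with $\nu\neq0$. Let $y_0,y_1$ correspond to $p\mp\varepsilon\nu$. Near $x_0$, the set $\{f_0=f_1\}$ is a hypersurface tangent to $\xi$. The function $f_0+f_1-2f_{1/2}$ is nonnegative on it, and vanishes at $x_0$ together with its full gradient. Hence
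$$\big[A(x_0,p-\varepsilon\nu)+A(x_0,p+\varepsilon\nu)-2A(x_0,p)\big](\xi,\xi)\ge0 .$$
Divide by $\varepsilon^2$ and let $\varepsilon\to0$. $\square$

## 5 Proof of Theorem 3.1: smoothness up to the boundary

Let $c$ be smooth and satisfy **Aw**, and let $\rho_0,\rho_1$ be the densities. We extend the data smoothly a little beyond $X$ and $Y$. We take $n\ge2$, since for $n=1$ the optimal map is a monotone rearrangement.

### 5.1 Part I. Admissible potentials and the linearized equation

For a function $F(x,y)$, let $HF=(F_{ij}-\Gamma^k_{ij}F_k)$. This is the Hessian of $F(\cdot,y)$ in the coordinates $Q_y$, pulled back to $X$. Define $H^*F$ symmetrically.

Let $\gamma(x)$ and $\gamma^*(y)$ be smooth defining functions of the domains, negative inside. Uniform convexity says that $H\gamma$ is positive on vectors tangent to $\partial\Omega$. After replacing $\gamma$ by $(e^{N\gamma}-1)/N$ with $N$ large, and likewise $\gamma^*$, we have for small $\delta$
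$$H\gamma\ge\kappa I\ \text{ where }\gamma\ge-\delta,\qquad H^*\gamma^*\ge\kappa I\ \text{ where }\gamma^*\ge-\delta,\tag{10}$$
and the gradients do not vanish on these strips. Put
$$\beta=E^{-T}\nabla\gamma^*,\qquad\beta^*=E^{-1}\nabla\gamma,\qquad\chi=\beta\cdot\nabla\gamma=\beta^*\cdot\nabla\gamma^* .$$

Call $\phi\in C^\infty(X)$ *admissible* if $\nabla\phi(x)=P_x(Tx)$ for a diffeomorphism $T:X\to Y$, and
$$W:=D^2\phi-A(x,\nabla\phi)=E\,DT>0 .$$
It suffices to check that $W>0$, $T(\Omega)\subset\Omega'$ and $T(\partial\Omega)\subset\partial\Omega'$. For then $T$ is a covering of the contractible set $Y$.

From now on, functions of $(x,y)$ are evaluated at $(x,Tx)$. The function $\gamma^*(Tx)$ is a defining function of $\Omega$, with gradient $W\beta$. So on $\partial\Omega$ there is $r>0$ such that
$$W\beta=r\nabla\gamma,\qquad\chi=\frac{W(\beta,\beta)}r>0,\qquad\partial_\beta F=\beta\cdot\nabla_xF+r\,\beta^*\cdot\nabla_yF,\tag{11}$$
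where $\partial_\beta$ is the total derivative along $\beta$. In particular $\beta$ points outward.

**Lemma 5.1.** *An admissible $\phi$ is $c$-convex, and $G_\phi=T$ in $\Omega$.*

*Proof.* Given $y\in Y$, let $x$ minimize $\phi-b(\cdot,y)$ on $X$. Then $P_x(y)=\nabla\phi(x)+s\nabla\gamma(x)$ with $s\ge0$, and $s=0$ if $x\in\Omega$. If $x\in\partial\Omega$, then $\beta$ is an outer normal to the convex set $P_x(Y)$ at $\nabla\phi(x)$. So $s\chi\le0$, and again $s=0$. Thus $x=T^{-1}y$ in all cases, and $b(\cdot,Tx)+\text{const}$ supports $\phi$ at every $x$. $\square$

It remains to find an admissible solution of $\rho_1(T)|\det DT|=\rho_0$, that is, of
$$\log\det W=\log B(x,\nabla\phi),\qquad B=|\det E|\,\rho_0/\rho_1 .\tag{12}$$
With $(w^{ij})=W^{-1}$, the linearized operator at a solution is
$$Lu=w^{ij}(u_{ij}-\Gamma^k_{ij}u_k)-(\log B)_{p_k}u_k=\rho_0^{-1}\operatorname{div}(\rho_0W^{-1}\nabla u).$$
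The second form is the first variation of $\log(\rho_1(T)|\det DT|)$: to first order, the variation $u$ of $\phi$ composes $T$ with the flow of $W^{-1}\nabla u$.

For the inverse transport, with potential $\phi^c$, the corresponding matrix $W_*$ satisfies
$$W_*^{-1}=DT\,W^{-1}DT^T=E^{-1}WE^{-T}.$$
So $T$ identifies the Dirichlet forms, and hence the linearized operators, of the two problems. Since $DT\,W^{-1}=E^{-1}$ is bounded, the chain rule gives, for each fixed smooth $F(x,y)$,
$$LF=\operatorname{tr}(W^{-1}HF)+\operatorname{tr}(W_*^{-1}H^*F)+O(1).\tag{13}$$

Put $\sigma=\operatorname{tr}W^{-1}$ and $\sigma^*=\operatorname{tr}W_*^{-1}$. The latter is comparable to $|W|$. Since $\det W$ is bounded above and below,
$$\sigma,\sigma^*\ge\kappa,\qquad\sigma^*\le C\sigma^{n-1},\qquad|LF|\le C(\sigma+\sigma^*).$$

Replace $\gamma$ once more by $(e^{N\gamma}-1)/N$. This changes $L\gamma$ into $e^{N\gamma}(L\gamma+Nw^{ij}\gamma_i\gamma_j)$. Near $\partial\Omega$, the arithmetic–geometric mean inequality bounds $\operatorname{tr}\big(W^{-1}(\tfrac\kappa2I+N\nabla\gamma\otimes\nabla\gamma)\big)$ below by a multiple of $N^{1/n}$, which absorbs the term $O(1)$ in (13). Doing the same for $\gamma^*$ and decreasing $\delta$, we keep (10) and obtain
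$$L\gamma\ge\kappa\sigma\ \text{ where }\gamma\ge-\delta,\qquad L\gamma^*\ge\kappa\sigma^*\ \text{ where }\gamma^*\ge-\delta.\tag{14}$$

Finally, fix $y_0\in\Omega'$ and put $\bar u=b(\cdot,y_0)+\varepsilon_0|Q_{y_0}|^2$. For a small fixed $\varepsilon_0$, the point $\nabla\bar u(x)$ is interior to $P_x(Y)$ for every $x$, and
$$\bar W:=D^2\bar u-A(x,\nabla\bar u)=\varepsilon_0H|Q_{y_0}|^2+O(\varepsilon_0^2)\ge\kappa I,\tag{15}$$
where $H$ is taken at $y_0$.

### 5.2 Part II. The second derivative estimate

Let $\phi$ be an admissible solution of (12) with zero mean. Put $M=\max_X\sigma^*$ and $\theta=\frac{n-2}{n-1}<1$. Constants depend only on $c$, the domains, and the $C^2$ norms of $\log\rho_0$ and $\log\rho_1$.

**Lemma 5.2.** *On $\partial\Omega$ we have $\chi\ge\kappa$ and $r\le CM^\theta$.*

*Proof.* Let $x_0$ minimize $\chi$ on $\partial\Omega$. By (14), for large $C$ the function $\chi-C(\gamma+\gamma^*)$ is an $L$-supersolution in $\{\gamma+\gamma^*>-\delta\}$. It is at least $\chi(x_0)$ on the boundary of this set. So it is minimal at $x_0$, and there (11) gives
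$$\partial_\beta\chi\le C\,\partial_\beta(\gamma+\gamma^*)=C(1+r)\chi .$$
On the other hand, differentiating $\chi=b^{ai}\gamma_i\gamma^*_a$ and using (10),
$$\partial_\beta\chi=H\gamma(\beta,\beta)+r\,H^*\gamma^*(\beta^*,\beta^*)\ge\kappa(1+r).$$
Hence $\chi(x_0)\ge\kappa/C$.

Next, $|L\gamma^*|\le C\sigma^*\le CM^\theta\sigma$. So for large $C$ the function $\gamma^*-CM^\theta\gamma$ is a supersolution in $\{\gamma>-\delta\}$, and is nonnegative on the boundary of this set. It vanishes on $\partial\Omega$, so its derivative along $\beta$ is nonpositive there. This reads $r\chi\le CM^\theta\chi$. $\square$

**Lemma 5.3.** *There is a function $\Phi$ with $|\Phi|\le C$ and $L\Phi\ge\kappa(\sigma+\sigma^*)-C$ in $\Omega$, and with $|\partial_\beta\Phi|\le C(1+r)$ on $\partial\Omega$.*

*Proof.* Let $v=\bar u-\phi$. Let $e_i$ be orthonormal eigenvectors of $W$, with eigenvalues $\lambda_i$. Use (15), and (4) with $p=\nabla\phi$, $\nu=\nabla v$, $\xi=e_i$:
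$$Lv\ge\kappa\sigma-C-C\sum_i\lambda_i^{-1}|e_i\cdot\nabla v|\ge\tfrac\kappa2\sigma-C-Cw^{ij}v_iv_j .$$
Hence $Le^{Nv}\ge\kappa\sigma-C$ for a large fixed $N$, with new constants. Formula (13) applied to $|P_x(y)|^2$ gives $L|\nabla\phi|^2\ge\kappa\sigma^*-C\sigma$. Take $\Phi=|\nabla\phi|^2+Ce^{Nv}$ with $C$ large. The boundary bound follows from (11). $\square$

**Lemma 5.4.** *Let $\xi$ be a constant unit vector. At any point where $W_{\xi\xi}:=W(\xi,\xi)\ge\kappa|W|$, we have $L\log W_{\xi\xi}\ge-C(\sigma+\sigma^*)$.*

*Proof.* Differentiate (12) twice along $\xi$, and use $\nabla\phi_\xi=W\xi+O(1)$:
$$L\phi_{\xi\xi}=\mathcal Q+\sum_i\lambda_i^{-1}\mathfrak S(e_i,W\xi)+O\big(\sigma^*(\sigma+\sigma^*)\big),\qquad\mathcal Q=\operatorname{tr}\big[(W^{-1}\partial_\xi W)^2\big].$$
Since $e_i\cdot W\xi=\lambda_i\,e_i\cdot\xi$, inequality (3) bounds the sum below by $-C\sigma^*$. Also $W_{\xi\xi}=\phi_{\xi\xi}-b_{\xi\xi}(x,Tx)$, and (13) applies to the last term. Hence
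$$LW_{\xi\xi}\ge\mathcal Q-C\sigma^*(\sigma+\sigma^*).$$

Take a $W$-orthonormal basis $(\tau_i)$ with $\tau_1$ parallel to $\xi$, so that $\sum|\tau_i|^2=\sigma$. Put $s_i=\partial_{\tau_i}W(\xi,\xi)$ and $s_i'=\partial_\xi W(\xi,\tau_i)$. Then $s_1=s_1'$. Moreover $|s_i-s_i'|\le C\sigma^*|\tau_i|$, because $\partial_kW_{ij}=\phi_{ijk}+O(\sigma^*)$. Therefore
$$w^{ij}\partial_iW_{\xi\xi}\,\partial_jW_{\xi\xi}=\sum_is_i^2\le (s_1')^2+2\sum_{i>1}(s_i')^2+C(\sigma^*)^2\sigma\le W_{\xi\xi}\mathcal Q+C(\sigma^*)^2\sigma .$$
Divide the first estimate by $W_{\xi\xi}$ and the second by $W_{\xi\xi}^2$, and subtract. $\square$

**Proposition 5.5.** $M\le C$.

*Proof.* Let $\zeta$ be a smooth function on $\mathbb R$ with $\zeta(s)=1/s$ for $s\ge\kappa$, where $\kappa$ is the constant of Lemma 5.2. The quadratic form
$$\mathfrak g(\xi,\xi)=\big|\xi-\zeta(\chi)(\xi\cdot\nabla\gamma)\beta\big|^2+(\xi\cdot\nabla\gamma)^2$$
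is positive definite, and is a fixed smooth function of $(x,y)$. On $\partial\Omega$, the vector $\beta$ is orthogonal to the tangent space for both $\mathfrak g$ and $W$. Let $(x_0,\xi)$ maximize
$$\log\frac{W(\xi,\xi)}{\mathfrak g(\xi,\xi)}+N\Phi$$
over $x\in X$ and $|\xi|=1$. At $x_0$ we have $W_{\xi\xi}\ge\kappa|W|$, with $\kappa$ independent of $N$. Once $N$ is fixed, we also have $W_{\xi\xi}\ge\kappa M$ there.

*Interior maximum.* Lemmas 5.3 and 5.4 and formula (13) give $0\ge(\kappa N-C)(\sigma+\sigma^*)-CN$ at $x_0$. Fix $N$ large. Then $\sigma^*(x_0)\le C$, and so $M\le C$.

*Boundary maximum.* If $\xi$ is not tangent, the orthogonal splitting shows that $\beta$ also maximizes $W/\mathfrak g$ at $x_0$. Then
$$\kappa M\le\frac{W(\beta,\beta)}{\mathfrak g(\beta,\beta)}=\frac r\chi\le CM^\theta,$$
and $M\le C$.

Suppose that $\xi$ is tangent. The test function has nonnegative derivative along $\beta$ at $x_0$, so $\partial_\beta W_{\xi\xi}\ge-C(1+r)M$. Write $\gamma^*(Tx)=\mathcal K(x,\nabla\phi)$ with $\mathcal K(x,p)=\gamma^*(P_x^{-1}p)$. Then $\nabla_p\mathcal K=\beta$, and $D^2_p\mathcal K\ge\kappa I$ by (10). The function $\gamma^*(Tx)$ is a smooth multiple of $\gamma$, with factor $r$ on $\partial\Omega$. Differentiating it twice along $\xi$ gives
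$$r\gamma_{\xi\xi}=D_p^2\mathcal K(W\xi,W\xi)+\partial_\beta W_{\xi\xi}+O(M).$$
Thus $\kappa M^2\le C(1+r)M\le CM^{1+\theta}$, and again $M\le C$. $\square$

So $\kappa I\le W\le CI$. Equation (12) is now uniformly elliptic and concave, and the boundary condition $\mathcal K(x,\nabla\phi)=0$ is uniformly oblique. Theorem 2.1 and Schauder theory bound all derivatives of $\phi$ on $X$ in terms of the data.

### 5.3 Part III. The continuity method

**Lemma 5.6.** *There exists an admissible function.*

*Proof.* For $x$ near $\partial\Omega$, let $t(x)>0$ be the value of $s$ at which the ray $\nabla\bar u+s\nabla\gamma$ leaves $P_x(Y)$. The ray starts inside this convex set, so it leaves transversally and $t$ is smooth. Extend $t$ from a closed strip along $\partial\Omega$ to a smooth positive function on $X$. Set
$$u=\bar u+\varepsilon t\,(m-1),\qquad m=e^{\gamma/\varepsilon}\in(0,1].$$
Outside the strip, $u\to\bar u$ in $C^2$ as $\varepsilon\to0$. In the strip,
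$$\nabla u=m(\nabla\bar u+t\nabla\gamma)+(1-m)(\nabla\bar u-\varepsilon\nabla t).$$
For small $\varepsilon$ this is a convex combination of a boundary point and an interior point of $P_x(Y)$. So the associated map sends $\Omega$ into $\Omega'$ and $\partial\Omega$ into $\partial\Omega'$. Moreover, in the strip,
$$D^2u-A(x,\nabla u)=\bar W+\int_0^{tm}H\gamma\,ds+\frac{tm}\varepsilon\Big(\nabla\gamma+\frac\varepsilon t\nabla t\Big)^{\otimes2}+O(\varepsilon),$$
where $H\gamma$ is taken at $y=P_x^{-1}(\nabla\bar u+s\nabla\gamma)\in Y$. By (10) and (15), this matrix is positive for small $\varepsilon$. $\square$

**Proof of $1\Rightarrow3$.** The map given by Lemma 5.6 sends $\rho_0$ to a smooth positive density $\tilde\rho_1$. Let $J$ be the set of $s\in[0,1]$ for which (12), with target density $(1-s)\tilde\rho_1+s\rho_1$, has an admissible solution. Then $0\in J$, and $J$ is closed by Part II.

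To see that $J$ is open, consider the map
$$(\phi,\lambda)\longmapsto\big(\log\det W-\log B-\lambda,\ \gamma^*(T)|_{\partial\Omega}\big),$$
from pairs with $\lambda\in\mathbb R$ and $\phi\in C^{2,\alpha}(X)$ of zero mean, into $C^\alpha(X)\times C^{1,\alpha}(\partial\Omega)$. Its derivative at a solution is $(u,\lambda)\mapsto(Lu-\lambda,\ \beta\cdot\nabla u)$. Since $\beta=rW^{-1}\nabla\gamma$, this is the Neumann problem for the divergence form operator $L$, and it is an isomorphism.

The implicit function theorem gives solutions for nearby $s$. They are smooth by Schauder theory. Their maps are $C^1$-close to $T$ and send $\partial\Omega$ into $\partial\Omega'$, so they are admissible. Integrating the equation shows that $\lambda=0$, because both densities have mass one.

Hence $1\in J$, and Lemma 5.1 completes the proof of Theorem 3.1. $\square$

## 6 Proof of Theorem 3.2

This is Loeper's tube argument, shortened by the global inequality of Lemma 4.1. See [KM, HW] for related versions, and [Liu] for the sharp exponent with bounded densities.

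Let $x\ne x'$ in $\Omega$, and take $y_0\in G_\phi(x)\cap\bar\omega'$ and $y_1\in G_\phi(x')\cap\bar\omega'$. Put $s=|x-x'|$ and $d=|y_0-y_1|$. We may assume $d>s$, and we set $r=\sqrt{s/d}$. Then
$$D(x,y_1)\le D(x,y_1)+D(x',y_0)\le Csd=Cr^2d^2 .$$
Let $y_t$ be the $c$-segment from $y_0$ to $y_1$ with respect to $x$. For $z\in X$ put $F=D(x,\cdot)-D(z,\cdot)$.

By (1) and Lemma 4.1, $f(t)=F(y_t)$ satisfies $f''\ge-\Lambda|f'|+q$ with $q=\kappa d^2|z-x|^2$. If $z\neq x$, the function $f+q\,t(1-t)/(3+\Lambda)$ therefore has no interior maximum. Hence
$$F(y_t)\le Cr^2d^2-\kappa d^2|z-x|^2\qquad(\tfrac14\le t\le\tfrac34),$$
and this also holds for $z=x$.

Suppose that $y$ is within distance $rd^2$ of this arc and that $D(z,y)=0$. Then
$$0\le F(y)\le Cr^2d^2-\kappa d^2|z-x|^2+Crd^2|z-x|,$$
so $|z-x|\le Cr$.

The convex set $P_x(\omega')$ contains a ball $B_0$ of fixed radius. So it contains $(1-\varepsilon)P_x(y_t)+\varepsilon B_0$ for $\varepsilon=\kappa rd^2$. It follows that the tube of radius $rd^2$ around the arc meets $\omega'$ in volume at least $\kappa d(rd^2)^{n-1}$. The mass balance (2) gives $d^{2n-1}r^{n-1}\le C\mu_0(B_{Cr}(x))$, and so
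$$d^{2n-1}\le C\,\Theta\big(C\sqrt{s/d}\big).$$
Thus either $d\le\sqrt s$ or $d^{2n-1}\le C\Theta(Cs^{1/4})$. If $\Theta(\varepsilon)=C\varepsilon^\alpha$, we get $d\le Cs^{\alpha/(4n-2+\alpha)}$. Since $\nabla\phi(x)=P_x(y_0)$ for almost every $x$, the theorem follows. $\square$
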